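\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dof}{dof}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}

\title{Vertex splitting preserves global rigidity in every dimension\footnote{MSC: 52C25, 05C40. Keywords: global rigidity, vertex split, stress matrix, flexible circuit.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is globally rigid in $\R^d$ if the edge lengths of a generic realisation determine that realisation up to isometry. Whiteley conjectured that this property is preserved by every vertex split in which both new vertices have degree at least $d+1$. We prove the conjecture for all $d$. The main step is a gap theorem for stresses: a $(d+1)$-connected graph on $n$ vertices with a non-zero generic stress matrix of rank at least $n-d-3$ has one of the maximum rank $n-d-1$. This bound is best possible for all $d\geq 2$. We also deduce that Hendrickson's necessary conditions characterise global rigidity for graphs with at most $d+6$ vertices, which is best possible for all $d\geq 3$.
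\end{abstract}

\section{Introduction}

A \emph{framework} $(G,p)$ in $\R^d$ consists of a finite simple graph $G=(V,E)$ and a map $p:V\to\R^d$. It is \emph{globally rigid} if every framework $(G,q)$ in $\R^d$ with the same edge lengths is congruent to it. It is \emph{generic} if the coordinates of $p$ are algebraically independent over $\Q$.

Let $n=|V|\geq d+1$. The \emph{rigidity matrix} $R(G,p)$ has a row for each edge $uv$, containing $p(u)-p(v)$ in the $d$ columns of $u$, $p(v)-p(u)$ in those of $v$, and zeros elsewhere. Its rank is at most $dn-\binom{d+1}{2}$. We write $r_d(G)$ for its rank at a generic $p$, and put
\[
\dof(G)=dn-\binom{d+1}{2}-r_d(G).
\]
The graph $G$ is \emph{rigid} if $\dof(G)=0$, \emph{flexible} otherwise, and \emph{redundantly rigid} if it is rigid and remains so after any one edge is deleted. It is \emph{$\cR_d$-dependent} if $r_d(G)<|E|$. The minimal $\cR_d$-dependent graphs are the \emph{$\cR_d$-circuits}.

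A \emph{stress} of $(G,p)$ is a vector $\omega$ in the left kernel of $R(G,p)$. Its \emph{stress matrix} is
\[
\Omega=\sum_{uv\in E}\omega_{uv}(e_u-e_v)(e_u-e_v)^T,
\]
where the $e_v$ are the standard basis vectors. The \emph{shared stress nullity} $k_d(G)$ is the dimension of the common kernel of all stress matrices of a generic $(G,p)$. It does not depend on $p$. The common kernel contains the all-ones vector and the $d$ coordinate vectors of $p$, so $k_d(G)\geq d+1$.

Connelly \cite{Con05} and Gortler, Healy and Thurston \cite{GHT} proved that a generic framework with $n\geq d+2$ is globally rigid exactly when it has a stress matrix of rank $n-d-1$. This depends only on the graph, which is then called \emph{globally rigid in $\R^d$}. Hendrickson \cite{Hen} showed that such a graph is $(d+1)$-connected and redundantly rigid. These conditions are sufficient when $d\leq 2$ \cite{JJ}, but not when $d\geq 3$ \cite{Con91}. Operations which preserve global rigidity are therefore an important tool in higher dimensions.

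Choose $v\in V$ and write its neighbour set as a disjoint union $S\cup N_1\cup N_2$. Replace $v$ by two vertices $v_1,v_2$, and join $v_i$ to $S\cup N_i$. If $|S|=d$, this operation is a \emph{spider split}. If $|S|=d-1$ and we also add the edge $v_1v_2$, it is a \emph{vertex split}. A vertex split is \emph{non-trivial} if $N_1$ and $N_2$ are both non-empty, that is, if $v_1$ and $v_2$ both have degree at least $d+1$. Whiteley \cite{Wsplit} proved that vertex splits preserve rigidity, and proposed the following analogue, see \cite{ChW,CW}.

\begin{conj}\label{conj}
Let $G$ be globally rigid in $\R^d$ with at least $d+2$ vertices. Then every graph obtained from $G$ by a non-trivial vertex split is globally rigid in $\R^d$.
\end{conj}

Jord\'an and Szabadka \cite{JS} proved the case $d=2$. The earlier results known to us for general $d$ all need an extra hypothesis. Jord\'an and Tanigawa \cite{JT} assume that $G$ has a suitably non-degenerate stress, and deduce that all graphs built from $K_{d+2}$ by non-trivial vertex splits are globally rigid. Connelly \cite{Con09}, and Cruickshank, Jackson and Tanigawa \cite{CJT1}, assume that the new graph has an infinitesimally rigid realisation in which $v_1$ and $v_2$ coincide. Verifying this last hypothesis is a substantial part of the work on triangulations in \cite{CJT1,CJT2}. We show that no extra hypothesis is needed.

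\begin{theorem}\label{thm:split}
Conjecture \ref{conj} holds for all $d\geq 1$.
\end{theorem}

Grasegger, Guler, Jackson and Nixon \cite{GGJN} showed, partly by analysing the complement graph, that every flexible $\cR_d$-circuit with at most $d+6$ vertices consists of two pieces glued along a small separator. Thus separators are the only obstruction when the number of vertices is close to the dimension. We prove a similar statement with $k_d(G)$ in place of the number of vertices, for graphs of any size. We find the separator from a matrix of small rank supported on the complement of $G$.

\begin{theorem}\label{thm:gap}
Let $G$ be $(d+1)$-connected and $\cR_d$-dependent. If $k_d(G)\leq d+3$, then $G$ is globally rigid in $\R^d$.
\end{theorem}

A split adds one vertex and does not lower the largest rank of a generic stress matrix of a rigid graph. Theorem \ref{thm:gap} therefore gives the following, from which Theorem \ref{thm:split} will follow.

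\begin{cor}\label{cor:two}
Let $H$ be globally rigid in $\R^d$ with at least $d+2$ vertices. Let $G$ be obtained from $H$ by at most two operations, each a vertex split or a spider split, followed by the addition of any set of edges. Then $G$ is globally rigid in $\R^d$ if and only if it is $(d+1)$-connected.
\end{cor}

Jord\'an \cite{Jor} determined the globally rigid graphs with at most $d+4$ vertices. Our second corollary covers the whole range treated for rigidity in \cite{GGJN}.

\begin{cor}\label{cor:small}
A graph with $n$ vertices, where $d+2\leq n\leq d+6$, is globally rigid in $\R^d$ if and only if it is $(d+1)$-connected and redundantly rigid.
\end{cor}

Section \ref{sec:prelim} contains the lemmas we need, and the four results are proved in Section \ref{sec:main}. Section \ref{sec:closing} shows that the bounds in Theorem \ref{thm:gap} and its corollaries are sharp.

\section{Preliminary Lemmas}\label{sec:prelim}

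Fix $d\geq 1$. We begin with the two results on global rigidity that we use.

\begin{lemma}[\cite{Hen}]\label{lem:hen}
If $G$ is globally rigid in $\R^d$ and has at least $d+2$ vertices, then $G$ is $(d+1)$-connected and redundantly rigid.
\end{lemma}

\begin{lemma}[{\cite{Con05}, \cite[Sections 1 and 4]{GHT}}]\label{lem:ght}
For a generic framework $(G,p)$ in $\R^d$ with $n\geq d+2$ vertices, the following are equivalent:
\begin{enumerate}
\item[(a)] $(G,p)$ is globally rigid;
\item[(b)] $(G,p)$ has a stress matrix of rank $n-d-1$;
\item[(c)] $k_d(G)=d+1$.
\end{enumerate}
\end{lemma}

The next proof is Whiteley's limiting argument from \cite{Wsplit}, with a stress carried along as in \cite{Con09,JT}.

\begin{lemma}\label{lem:splitrank}
Let $G$ be rigid with $n\geq d+1$ vertices, and suppose that some generic realisation of $G$ has a stress matrix of rank at least $r$. Let $G'$ be obtained from $G$ by a vertex split or a spider split. Then $G'$ is rigid, and some generic realisation of $G'$ has a stress matrix of rank at least $r$.
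\end{lemma}

\begin{proof}
Let $p$, $\omega$ and $\Omega$ be the given realisation, stress and stress matrix. For a spider split, the vectors $p(v)-p(x)$ with $x\in S$ form a basis of $\R^d$, and we put $z=0$. For a vertex split, we choose $z$ to complete these vectors to a basis. Define $p_t(v_1)=p(v)+tz$ and $p_t(v_2)=p(v)$, and let $p_t$ agree with $p$ elsewhere.

Let $R_t$ be $R(G',p_t)$, except that the row of $v_1v_2$, if there is one, has entries $z,-z$ in place of $tz,-tz$. For $t\neq 0$ this only rescales a row.

Suppose $\varphi\in\ker R_0$. Then $\varphi(v_1)-\varphi(v_2)$ is orthogonal to the chosen basis, so it is zero, and $\varphi$ comes from an element of $\ker R(G,p)$. Hence $\dim\ker R_0\leq\binom{d+1}{2}$. It follows that $R_t$ has rank exactly $d(n+1)-\binom{d+1}{2}$ for all $t$ in a neighbourhood of $0$. In particular, $G'$ is rigid.

We next lift $\omega$ to a vector $\omega^0$ in the left kernel of $R_0$. Edges which avoid $v_1,v_2$, and edges from $v_i$ to $N_i$, keep their values under $\omega$. There are $d$ other edges at $v_1$, and their entries in the columns of $v_1$ form our basis. Choose their values so that $(\omega^0)^TR_0$ vanishes in these columns. Finally put $\omega^0_{v_2x}=\omega_{vx}-\omega^0_{v_1x}$ for $x\in S$. Since $\omega$ is a stress, $(\omega^0)^TR_0$ also vanishes in all the other columns.

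As the rank of $R_t$ is constant near $0$, we can extend $\omega^0$ to a continuous family $\omega^t$ in the left kernels of the $R_t$. For $t\neq0$, dividing the $v_1v_2$ entry, if there is one, by $t$ gives a stress of $(G',p_t)$. Let $\Omega_t$ be its stress matrix. Let $J:\R^{V(G)}\to\R^{V(G')}$ copy the coordinate of $v$ to both $v_1$ and $v_2$, leaving the other coordinates unchanged. The edge $v_1v_2$ does not contribute to $J^T\Omega_tJ$, so $J^T\Omega_tJ\to\Omega$ as $t\to0$. Thus $\rank\Omega_t\geq r$ for some small $t\neq 0$.

The rigidity matrix of $G'$ has maximum rank at this $p_t$, and hence has constant rank nearby. The stress therefore extends continuously to all nearby realisations, and these include generic ones.
\end{proof}

For the rest of this section, let $(G,p)$ be generic with $G=(V,E)$ and $n=|V|\geq d+2$. We work over $\C$, and orthogonality in $\C^V$ refers to the bilinear form $x^Ty$. For $X\subseteq V$, we regard $\C^X$ as a coordinate subspace of $\C^V$.

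It will be convenient to use homogeneous coordinates. Choose real numbers $s_v$, $v\in V$, which are algebraically independent over $\Q(p)$. Define $f_0,\dots,f_d\in\C^V$ by
\[
(f_0(v),f_1(v),\dots,f_d(v))=s_v\,(1,p(v)),
\]
and let $P$ be their span. The $(d+1)n$ entries of these vectors are algebraically independent over $\Q$. This has two consequences.
\begin{enumerate}
\item[(G1)] A non-zero vector in $P$ has at most $d$ zero entries. A non-zero vector in $P^\perp$ has at least $d+2$ non-zero entries.
\item[(G2)] For any $g_0,\dots,g_d\in\C^V$, there is a derivation $\partial$ of $\C$ with $\partial f_i=g_i$ for all $i$.
\end{enumerate}
Here a \emph{derivation} is a $\Q$-linear map $\partial:\C\to\C$ satisfying $\partial(ab)=a\,\partial b+b\,\partial a$. It acts entrywise on vectors and matrices. Property (G1) holds because all maximal minors of $(f_0,\dots,f_d)$ are non-zero. Property (G2) holds because, in characteristic zero, a derivation can be prescribed freely on a transcendence basis \cite[Chapter VIII]{Lang}.

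For $x,y\in\C^V$, put $x\circ y=xy^T+yx^T$. For subspaces $L,L'$, let $L\circ L'$ be the set of all sums of matrices $x\circ y$ with $x\in L$ and $y\in L'$. Thus $L\circ L$ is the space of symmetric matrices whose columns lie in $L$. Define two spaces of symmetric $V\times V$ matrices by
\begin{align*}
\cZ&=\{Z: Z_{uv}=0\text{ whenever $u=v$ or $uv\in E$}\},\\
\cS&=\{\Omega: \Omega P=0,\text{ and $\Omega_{uv}=0$ whenever $u\neq v$ and $uv\notin E$}\}.
\end{align*}
Finally, put
\[
K=\bigcap_{\Omega\in\cS}\ker\Omega,\qquad c=\dim(K/P),\qquad \cQ=\cZ\cap(K\circ K).
\]

Let $D$ be the diagonal matrix with entries $s_v$. Then $D\cS D$ is the complex span of the stress matrices of $(G,p)$, and so
\begin{equation}\label{eq:dims}
c=k_d(G)-d-1,\qquad \dof(G)=dn-\binom{d+1}{2}-|E|+\dim\cS .
\end{equation}
The form $\tr(AB)$ is non-degenerate on symmetric matrices, and $\tr(\Omega(x\circ y))=2x^T\Omega y$. Hence $\cS$ is the orthogonal complement of $\cZ+P\circ\C^V$ for this form, and
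\begin{equation}\label{eq:perp}
K\circ\C^V\subseteq\cS^\perp=\cZ+P\circ\C^V.
\end{equation}

The next lemma is an algebraic version of the linearity of Gauss fibres, which is central to \cite{GHT} and is developed further by Garamv\"olgyi \cite{Gar}. The elements of $\cQ$ can be viewed as quadrics containing all vertices and edges of the framework whose coordinates are a basis of $K$. Such ruled frameworks were studied by Connelly, Gortler and Theran \cite{CGT}.

\begin{lemma}\label{lem:Q}
\begin{enumerate}
\item[(a)] If $Z\in\cZ$ and $Z\in K\circ K+P\circ\C^V$, then $Z\in\cQ$.
\item[(b)] $\dim\cQ=\binom{c+1}{2}+\dof(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $Z=Y+\sum_i f_i\circ y_i$ with $Y\in K\circ K$. Let $\partial$ be a derivation and let $\Omega\in\cS$. We have $\partial Z\in\cZ$, since $\partial$ preserves zero entries. By the product rule,
\[
\partial Z-\sum_i(\partial f_i)\circ y_i\in K\circ\C^V.
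\]
Hence $0=\tr(\Omega\,\partial Z)=2\sum_i(\partial f_i)^T\Omega y_i$. By (G2), this forces $\Omega y_i=0$ for each $i$. Since $\Omega$ was arbitrary, every $y_i$ lies in $K$, and so $Z\in K\circ K$.

(b) Consider the natural map
\[
\cQ\longrightarrow (K\circ K+P\circ\C^V)/(P\circ\C^V).
\]
Its target is isomorphic to the symmetric square of $K/P$, and has dimension $\binom{c+1}{2}$. By \eqref{eq:perp}, every $Y\in K\circ K$ is congruent modulo $P\circ\C^V$ to some $Z\in\cZ$. Part (a) gives $Z\in\cQ$, so the map is surjective.

Part (a) also shows that the kernel is $\cZ\cap(P\circ\C^V)$. This space has dimension
\begin{align*}
&\dim\cZ+\dim(P\circ\C^V)-\dim\cS^\perp\\
&\qquad=\left(\binom n2-|E|\right)+\left((d+1)n-\binom{d+1}{2}\right)-\left(\binom{n+1}{2}-\dim\cS\right),
\end{align*}
which equals $\dof(G)$ by \eqref{eq:dims}.
\end{proof}

We now come to the main step. Differentiating a member of $\cQ$ bounds its rank in terms of $c$ alone.

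\begin{lemma}\label{lem:rank}
Suppose $G$ is $\cR_d$-dependent, and let $Q\in\cQ$ have column space $U$.
\begin{enumerate}
\item[(a)] $\rank Q\leq 2c$.
\item[(b)] If $\rank Q=2c$, and $e_v\notin K$ for all $v\in V$, then $\cQ\subseteq U\circ U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\cS\neq 0$, the space $K^\perp$ has dimension $m\geq1$. Let $B$ be an $n\times m$ matrix whose columns form a basis of $K^\perp$. Then $y^TB=0$ if and only if $y\in K$. Consider the vector space
\[
\cM=\{ZB: Z\in\cZ\cap(K\circ\C^V)\}.
\]
We will bound its dimension from both sides.

Extend $f_0,\dots,f_d$ to a basis of $K$ by vectors $h_1,\dots,h_c$. If $Z=\sum_if_i\circ y_i+\sum_jh_j\circ z_j$ belongs to $\cZ$, then
\[
ZB=\sum_if_i(y_i^TB)+\sum_jh_j(z_j^TB).
\]
The columns of $ZB$ therefore lie in $K$. If they all lie in $P$, then $z_j^TB=0$, and hence $z_j\in K$, for every $j$. In that case Lemma \ref{lem:Q}(a) gives $Z\in K\circ K$, so $ZB=0$. Reducing the columns modulo $P$ is thus an injective map from $\cM$ to $(K/P)^m$, and
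\begin{equation}\label{eq:upper}
\dim\cM\leq cm.
\end{equation}

Put $\rho=\rank Q$ and $\ell=\dim(U\cap P)$. Since $U\subseteq K$, we have $\ell\geq\rho-c$. Choose a basis $u_1,\dots,u_\rho$ of $U$ whose first $\ell$ members span $U\cap P$, and let $A$ be the matrix with these columns. Then $Q=ATA^T$ for an invertible symmetric matrix $T$.

Let $\cM_U$ consist of the members of $\cM$ whose columns lie in $U$. Each member of $\cM_U$ can be written uniquely as $ATY$, where $Y$ is a $\rho\times m$ matrix. Taking the first $\ell$ rows of $Y$ defines a linear map $\pi:\cM_U\to\C^{\ell\times m}$. We claim that $\pi$ is surjective.

For any derivation $\partial$, we have $\partial Q\in\cZ\cap(K\circ\C^V)$. Since $A^TB=0$, the product rule gives
\[
(\partial Q)B=AT(\partial A)^TB\in\cM_U.
\]
For $j\leq\ell$, write $u_j=\sum_i\lambda_{ij}f_i$. As $f_i^TB=0$, row $j$ of $\pi((\partial Q)B)$ is
\[
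(\partial u_j)^TB=\sum_i\lambda_{ij}(\partial f_i)^TB.
\]
The matrix $(\lambda_{ij})$ has rank $\ell$, and $B$ has rank $m$. By (G2), these $\ell$ rows can therefore be prescribed arbitrarily. So $\pi$ is surjective, and \eqref{eq:upper} yields
\[
(\rho-c)m\leq\ell m\leq\dim\cM_U\leq\dim\cM\leq cm.
\]
This proves (a).

If $\rho=2c$, then equality holds throughout, so $\cM_U=\cM$. Let $x$ be column $v$ of any matrix in $\cQ$. Then $x\in K$, and $x$ vanishes at $v$ and at all its neighbours. Hence $x\circ e_v\in\cZ\cap(K\circ\C^V)$, and
\[
x(e_v^TB)=(x\circ e_v)B\in\cM_U.
\]
Since $e_v\notin K$, the row vector $e_v^TB$ is non-zero. Thus $x\in U$, which proves (b).
\end{proof}

Our next lemma turns a matrix of small rank into a separator.

\begin{lemma}\label{lem:low}
Let $Z\in\cZ$ be non-zero, let $U$ be its column space, and let $X\subseteq V$ index its non-zero rows.
\begin{enumerate}
\item[(a)] $\rank Z\geq2$. If equality holds, then $Z$ spans $\cZ\cap(U\circ U)$.
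\item[(b)] If $\rank Z\leq3$, then $G[X]$ is disconnected.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\rho=\rank Z$. Write $Z=ATA^T$, where the columns of $A$ form a basis of $U$ and $T$ is a non-degenerate symmetric form on $\C^\rho$. The rows $a_v$ of $A$ span $\C^\rho$, and $a_v\neq0$ exactly when $v\in X$. Each $a_v$ is isotropic for $T$ because $Z_{vv}=0$. This rules out $\rho=1$.

Suppose $\rho=2$, and choose two rows $a_u,a_w$ which form a basis of $\C^2$. Every member of $\cZ\cap(U\circ U)$ has the form $AT'A^T$, where $a_u$ and $a_w$ are both isotropic for $T'$. The space of such forms $T'$ is one-dimensional. This proves (a).

If $uv\in E$, then $a_u$ and $a_v$ span a totally isotropic subspace for $T$. Such a subspace has dimension at most $\rho/2$. When $\rho\leq3$, adjacent vertices of $X$ therefore have proportional rows. If $G[X]$ were connected, we would obtain $\rho=1$, contrary to (a).
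\end{proof}

\begin{lemma}\label{lem:rigid}
If $c\leq1$, and $e_v\notin K$ for all $v\in V$, then $G$ is rigid.
\end{lemma}

\begin{proof}
Since $K\neq\C^V$, the graph $G$ is $\cR_d$-dependent. If $c=0$, then $\cQ=0$ by Lemma \ref{lem:rank}(a). If $c=1$, then any non-zero $Q\in\cQ$ has rank two, by Lemmas \ref{lem:rank}(a) and \ref{lem:low}(a). It then spans $\cQ$, by Lemmas \ref{lem:rank}(b) and \ref{lem:low}(a). In both cases $\dim\cQ\leq\binom{c+1}{2}$, so $\dof(G)=0$ by Lemma \ref{lem:Q}(b).
\end{proof}

\section{Main results}\label{sec:main}

We prove Theorem \ref{thm:gap} first, and then derive the other three results from it. We keep the notation of Section \ref{sec:prelim}.

\subsection{Proof of Theorem \ref{thm:gap}}

By Lemma \ref{lem:ght} and \eqref{eq:dims}, it suffices to prove that $c=0$. Suppose instead that $c\in\{1,2\}$.

\begin{claim}\label{claim}
If $\cQ$ contains a non-zero matrix of rank at most three, then $c=2$. Up to scalar multiples, $\cQ$ contains only finitely many such matrices.
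\end{claim}

\begin{proof}[Proof of claim]
Let $Q$ be such a matrix, let $U$ be its column space, and let $X$ index its non-zero rows. By Lemma \ref{lem:low}(b), $G[X]$ is disconnected. Since $G$ is $(d+1)$-connected, we have $|V\setminus X|\geq d+1$. Now (G1) gives $P\cap\C^X=0$, and hence $\dim(K\cap\C^X)\leq c$.

On the other hand, $U\subseteq K\cap\C^X$ and $\dim U\geq2$. It follows that $c=2$ and that $U=K\cap\C^X$ has dimension two. By Lemma \ref{lem:low}(a), the set $X$ determines $Q$ up to a scalar.
\end{proof}

If $c=1$, then Lemmas \ref{lem:Q}(b) and \ref{lem:rank}(a) give a non-zero member of $\cQ$ of rank at most two, contrary to Claim \ref{claim}. Hence $c=2$, and $\dim\cQ\geq3$ by Lemma \ref{lem:Q}(b). Let $W=\{v\in V:e_v\in K\}$.

\medskip
\noindent\textbf{\boldmath Case 1: $W=\emptyset$.}

By Claim \ref{claim} and Lemma \ref{lem:rank}(a), some $Q\in\cQ$ has rank four. Let the columns of $A$ form a basis of its column space. By Lemma \ref{lem:rank}(b),
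\[
\cQ=\{ATA^T:T\in\mathcal L\}
\]
for a space $\mathcal L$ of symmetric $4\times4$ matrices with $\dim\mathcal L\geq3$. The equation $\det T=0$ defines a hypersurface in the complex projective space of $\mathcal L$. This projective space has dimension at least two, so the hypersurface has infinitely many points. They give infinitely many pairwise non-proportional members of $\cQ$ of rank at most three, contradicting Claim \ref{claim}.

\medskip
\noindent\textbf{\boldmath Case 2: $W\neq\emptyset$.}

Every matrix in $\cS$ vanishes in the rows and columns indexed by $W$. There is a non-zero matrix in $\cS$, and its columns lie in $P^\perp$. So $G_0=G-W$ has at least $d+2$ vertices, by (G1).

Define $\cS_0,K_0,c_0$ for $G_0$ using the restrictions of $f_0,\dots,f_d$. Adding zero rows and columns identifies $\cS_0$ with $\cS$, and hence $K=K_0\oplus\C^W$. It follows that $c_0=2-|W|$, so $|W|\in\{1,2\}$ and $c_0\leq1$. Moreover, $K_0$ contains no standard basis vector. Thus $G_0$ is rigid by Lemma \ref{lem:rigid}.

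Every vertex of $G$ has degree at least $d+1$. Since $|W|\leq2$, at least $d|W|+1$ edges meet $W$. Applying \eqref{eq:dims} to $G$ and $G_0$ gives
\[
\dof(G)\leq\dof(G_0)+d|W|-(d|W|+1)=-1,
\]
which is impossible.\qed

\subsection{Proof of Corollary \ref{cor:two}}

Necessity follows from Lemma \ref{lem:hen}. For sufficiency, Lemmas \ref{lem:hen} and \ref{lem:ght} show that $H$ is rigid and has a generic stress matrix of rank $|V(H)|-d-1$. Apply Lemma \ref{lem:splitrank} to each split, and extend the resulting stress by zero on the added edges. This gives a generic realisation of $G$ with a stress matrix of rank at least
\[
|V(H)|-d-1\geq\max\{1,\,|V(G)|-d-3\}.
\]
So $G$ is $\cR_d$-dependent and $k_d(G)\leq d+3$. If $G$ is $(d+1)$-connected, then it is globally rigid by Theorem \ref{thm:gap}.\qed

\subsection{Proof of Theorem \ref{thm:split}}

Let $G'$ be obtained from $G$ by a non-trivial vertex split of $v$ into $v_1,v_2$. By Corollary \ref{cor:two}, we need only show that $G'$ is $(d+1)$-connected. The graph $G$ is $(d+1)$-connected by Lemma \ref{lem:hen}. Take $Y\subseteq V(G')$ with $|Y|\leq d$.

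If $Y$ contains neither $v_1$ nor $v_2$, then contracting the edge $v_1v_2$ of $G'-Y$ gives the connected graph $G-Y$. So $G'-Y$ is connected.

Otherwise $Y'=(Y\setminus\{v_1,v_2\})\cup\{v\}$ has at most $d$ elements, and so $G-Y'$ is connected. The graph $G'-Y$ either equals $G-Y'$, or has one further vertex $v_i$. In the latter case $v_i$ has a neighbour outside $Y$, because its degree is at least $d+1$. Again $G'-Y$ is connected.\qed

\subsection{Proof of Corollary \ref{cor:small}}

Necessity is Lemma \ref{lem:hen}. Suppose that $G$ is $(d+1)$-connected and redundantly rigid, but not globally rigid. Then $G$ is not complete. We will obtain contradictory bounds on the number of edges of its complement $\bar G$.

Redundant rigidity implies that each edge lies in the support of a stress. Hence some $\Omega\in\cS$ is non-zero on every edge. In particular, $\Omega$ has no zero row. If $\Omega$ had rank one, it would have no zero entry and $G$ would be complete. So $\rank\Omega\geq2$. Theorem \ref{thm:gap} gives $\dim K\geq d+4$. Therefore $n=d+6$, $\rank\Omega=2$ and $K=\ker\Omega$.

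Write $\Omega=x\circ y$. Then $x,y$ form a basis of $K^\perp\subseteq P^\perp$ and have no common zero. The space $\cS$ is contained in the three-dimensional space $K^\perp\circ K^\perp$. Some $z\in K^\perp$ has no zero entry, and $z\circ z\notin\cS$ because $G$ is not complete. Thus $\dim\cS\leq2$. Since $G$ is rigid, \eqref{eq:dims} gives
\begin{equation}\label{eq:13}
|E(\bar G)|=\binom{n-d}{2}-\dim\cS\geq13.
\end{equation}

Put $\tau_v=x_v/y_v\in\C\cup\{\infty\}$. Distinct vertices $u,v$ are adjacent in $\bar G$ exactly when $\tau_u=-\tau_v$, where $-\infty=\infty$. So each component $C$ of $\bar G$ is of one of the following types.
\begin{enumerate}
\item[(i)] $C$ is a single vertex or a complete bipartite graph. Then $|V(C)|\leq5$, since otherwise $V\setminus V(C)$ would be a separator of $G$ of size at most $d$. Put $\gamma(C)=|V(C)|-1$.
\item[(ii)] $C$ is a complete graph on at least three vertices. Then $x$ or $y$ vanishes on $V(C)$, so $|V(C)|\leq4$ by (G1). Put $\gamma(C)=|V(C)|$.
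\end{enumerate}
In every case $|E(C)|\leq\frac32\gamma(C)$; among components with an edge, equality holds only for $K_{2,3}$ and $K_4$. Let $\gamma=\sum_C\gamma(C)$. Note that $\bar G$ has exactly $n-\gamma$ components of type (i).

We bound $\gamma$ by counting parameters. Let $\mathcal X$ be the set of pairs of linearly independent vectors $x',y'\in\C^V$ which have no common zero and for which $x'\circ y'$ vanishes on $E(\bar G)$. Such a pair is specified by its ratios $\tau'_v$ and one scalar for each vertex. On a component of type (i), one ratio determines the others. On a component of type (ii), the ratios are all $0$ or all $\infty$. Hence $\dim\mathcal X\leq2n-\gamma$.

Let $\mathcal I$ be the set of tuples $(x',y',g_0,\dots,g_d)$ such that $(x',y')\in\mathcal X$ and every $g_i\in\C^V$ is orthogonal to both $x'$ and $y'$. Then
\[
\dim\mathcal I\leq2n-\gamma+(d+1)(n-2).
\]
The projection of $\mathcal I$ to the coordinates $(g_0,\dots,g_d)$ has a constructible image defined over $\Q$. This image contains the generic point $(f_0,\dots,f_d)$, so it has dimension $(d+1)n$. Every non-empty fibre has dimension at least two, since $x'$ and $y'$ can be rescaled independently. Therefore $\dim\mathcal I\geq(d+1)n+2$, and
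\[
\gamma\leq2(n-d-1)-2=8.
\]
This gives $|E(\bar G)|\leq\frac32\gamma\leq12$, contradicting \eqref{eq:13}.\qed

\section{Closing Remarks}\label{sec:closing}

\subsection{Sharpness}

Let $d\geq2$ and $m\geq d+2$. In $K_m$, choose a set $F$ of $d-2$ vertices and three further vertices $x',y',z'$. Form $G$ by adding a triangle $xyz$, all edges from this triangle to $F$, and the edges $xx',yy',zz'$. This is an instance of the triangle extension used in \cite{GGJN}. The graph $G$ is the $(d-2)$-fold cone over a $3$-connected graph, so it is $(d+1)$-connected.

We can obtain $G$ from $K_m$ by three vertex splits:
\begin{enumerate}
\item split $z$ from $x'$ with $S=F\cup\{z'\}$, moving no other neighbour to $z$;
\item split $x$ from $x'$ with $S=F\cup\{y'\}$, moving the neighbour $z$ to $x$;
\item split $y$ from $x$ with $S=F\cup\{z\}$, moving the neighbour $y'$ to $y$.
\end{enumerate}
Hence $G$ is rigid. It has exactly $3d$ more edges than $K_m$, so all of its generic stresses are supported on $K_m$. Therefore $k_d(G)=d+4$, and $G$ is not globally rigid. This shows that $d+3$ cannot be replaced by $d+4$ in Theorem \ref{thm:gap}, and that Corollary \ref{cor:two} fails for three splits.

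The hypothesis of $\cR_d$-dependence in Theorem \ref{thm:gap} is also needed. The graph of the octahedron is $4$-connected and has no non-zero generic stress in $\R^3$, so it has $k_3=6$ and is not globally rigid.

Finally, $K_{5,5}$ is a $5$-connected rigid $\cR_3$-circuit which is not globally rigid in $\R^3$ \cite{Con91}. Coning raises both the dimension and the connectivity by one. It takes rigid circuits to rigid circuits \cite{GGJ}, and the cone is globally rigid only if the original graph is \cite{CW}. So, for every $d\geq3$, Corollary \ref{cor:small} fails on $d+7$ vertices.

\subsection{Flexible circuits}

Lemma \ref{lem:rigid} shows that every flexible $\cR_d$-circuit $G$, whatever its size, satisfies $k_d(G)\geq d+3$. The smallest flexible circuit in \cite{GGJN}, denoted there by $B_{d,d-1}$, attains this bound. It has $d+5$ vertices, and its stress matrix has rank two, being a combination of the stress matrices of two copies of $K_{d+2}$.

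\subsection{Extending Theorem \ref{thm:gap}}

The examples above with $k_d(G)=d+4$ are not redundantly rigid, while the cones over $K_{5,5}$ have $k_d(G)=d+5$. This leaves one value undecided. Is there a $(d+1)$-connected, redundantly rigid graph with $k_d(G)=d+4$? By Corollary \ref{cor:small}, such a graph would have at least $d+7$ vertices. By Lemmas \ref{lem:Q} and \ref{lem:rank}, its space $\cQ$ would be six-dimensional and would consist of matrices of rank at most six.

\end{document}
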